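# Incentive-Based Online Optimization of Distribution Grids with Discrete Devices: A One-Device Voltage Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies social-welfare maximization in distribution grids whose customers own devices with discrete power levels and arbitrary costs. The voltage margin needed to accommodate such devices is shown to be proportional to the effect of a single device, whatever the number of devices and nodes. On radial networks under the AC power-flow equations, every operating point of the convexified problem can be replaced by best responses of the actual customers, at no greater cost and within this margin. A deterministic incentive scheme attains a comparable margin without access to customer costs. It stops after finitely many price corrections at a voltage-feasible, nearly globally optimal point. Its online version has this property in all but a number of timeslots controlled by the drift of the problem. The analysis rests on a maximum principle for the equilibria of discrete devices.

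## I. Introduction

Locational incentives let a network operator regulate voltages through the choices of self-interested customers. Zhou, Dall'Anese, Chen, and Simonetto [1] showed that, for strongly convex costs and linearized power flows, the operator's problem has an exact convex relaxation that a feedback algorithm can track. They left open the control of distributed energy resources (DERs) with discrete power levels, and the comparison with the optimum under the nonlinear power flows. Discreteness is a real obstacle, since an arbitrarily small price change can switch a whole population of similar loads.

This paper addresses both questions. We first prove that the relaxation remains exact for arbitrary finite device sets on radial AC networks, up to a voltage margin of three devices (Theorem 1). We then consider signals that include a marginal-loss term and a small switching fee. Under these signals, selfish switching always stops. On any resistive network, every resulting equilibrium is within half a device of the convexified equilibrium at all nodes simultaneously (Theorem 2). The constant one half is optimal.

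These equilibria are accurate enough to be used for pricing. We design an algorithm that adjusts prices from voltage measurements and terminates at a feasible, nearly optimal point (Theorem 3), together with an *online* version (Theorem 4). When the operator uses a linear model, the margin also contains the model error. When it uses the AC model, that error disappears and the benchmark is the global AC optimum, provided a loop-gain condition holds.

The closest works are [2], [3], which extend [1] by rounding relaxed setpoints independently at random. With $n$ devices, the voltage then fluctuates on the order of $\sqrt n$ devices, and the limits hold only with some probability. Error diffusion [4], [5] controls the time-averaged power of each device, but the instantaneous errors of $n$ devices can add up. Hysteretic control of on/off loads is nearly optimal for frequency regulation [6], where the loads share a single balance constraint.

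General bounds of Shapley–Folkman type [7], [8] grow with the number of coupling constraints, which here is the number of nodes. The approximation scheme for AC optimal power flow with discrete demands in [9] assumes a network of fixed size. Feedback methods for the nonconvex AC problem, such as [10], track local solutions over convex device sets.

Several ideas used below are borrowed. The rounding in Theorem 1 applies the floating-variable argument of Bárány and Grinberg [11] along the feeder; a recursive version of that argument appears in [12]. The quadratic potential is that of local Volt/VAR control [13]. Energy minimality is combined with the maximum principle in the study of Coulomb point charges, in an argument due to Lieb; see [14]. The power-flow contraction is standard [15].

Section II describes the model. Sections III and IV treat the static and online problems. Section V gives examples that limit what can be achieved, and Section VI concludes.

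**Table I. Notation.**

| Symbol | Meaning |
|---|---|
| $\mathcal P_k$, $\mathcal T_k$, $k^-$ | Path to node $k$, subtree at $k$, parent of $k$ |
| $z_i$, $\mathcal Z_i$, $s_i$ | Power, feasible set, and signal of device $i$ |
| $\check C_i$ | Convex envelope of the cost $C_i$ |
| $w_i$, $\delta$ | Step size of device $i$, largest one-step effect |
| $v$, $f$, $e$ | AC voltage magnitudes, operator's model, model error |

## II. Preliminaries and System Model

### A. Network Model

Consider a radial network with nodes $1,\dots,N$ and a substation $0$ held at voltage $1$. The line feeding node $l$ has impedance $\omega_l$, with $r_l:=\operatorname{Re}\omega_l>0$. The path $\mathcal P_k$ contains $k$ and excludes $0$. Define

$$Z_{kk'}:=\sum_{l\in\mathcal P_k\cap\mathcal P_{k'}}\omega_l,\qquad \Omega_{kk'}:=\sum_{l\in\mathcal P_k\cap\mathcal P_{k'}}|\omega_l|,$$

and let $R:=\operatorname{Re}Z$ and $\zeta:=\max_k\Omega_{kk}$. The matrix $R$ is the inverse of the Laplacian with conductances $1/r_l$, grounded at node $0$.

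Device $i$ injects $z_i=p_i+\mathrm jq_i\in\mathcal Z_i$, and a node may host any number of devices. A device index used in place of a node index denotes the node of that device. Matrices act on device vectors through their nodal sums. Products and quotients of vectors are componentwise, and a bar denotes conjugation. Let $\mathcal X:=\prod_i\operatorname{conv}\mathcal Z_i$.

Let $S$ be the net nodal injection, including non-controllable power. The AC power-flow equations are

$$V=\mathbf 1+Z\,\overline{(S/V)}.\tag{1}$$

**Assumption 1.** Every point of $\mathcal X$ gives $\|\Omega|S|\|_\infty\le 1/10$.

For $V,V'$ in the ball $\|V-\mathbf 1\|_\infty\le1/8$ and any vector $g$, it follows that

$$\big\|\Omega\,|S/V|\big\|_\infty\le\tfrac4{35},\qquad \big\|\Omega\,|Sg/(VV')|\big\|_\infty\le\tfrac17\|g\|_\infty .\tag{2}$$

The right side of (1) is thus a contraction of the ball. Its fixed point is the operating solution and depends smoothly on $S$. Write $v(z):=|V|$.

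The operator's model $f$ is either the *AC model* $f=v$ or the *linear model* $f=\mathbf 1+\operatorname{Re}(Z\bar S)$. Let $e$ bound $\|v-f\|_\infty$ on $\mathcal X$, so that $e=0$ for the AC model. Changes of injection are measured by

$$\|d\|_Z:=\max\{\|Zd\|_\infty,\|Z\bar d\|_\infty\},$$

which is a norm on nodal sums. The following estimates are proved in the Appendix.

**Lemma 1.** *For all $x,x'\in\mathcal X$, nodes $k$, and devices $i$,*

$$|f_k(x)-f_k(x')|\le\tfrac73\|x-x'\|_Z,\qquad|\nabla_if_k(x)|\le\tfrac43\zeta,$$

$$|\nabla_if_k(x)-\nabla_if_k(x')|\le B\|x-x'\|_Z,$$

*where $B=34\zeta$ for the AC model and $B=0$ for the linear model.*

### B. Problem Setup

*1) End-customer optimization problem.* Identify $\mathbb C$ with $\mathbb R^2$. Given the signal $s_i=\alpha_i+\mathrm j\beta_i$, customer $i$ solves

$$(\mathcal P_{1,i})\qquad b_i(s_i):=\operatorname*{arg\,min}_{z_i\in\mathcal Z_i}\ C_i(z_i)-\alpha_ip_i-\beta_iq_i .$$

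A *continuous* device has a compact convex set $\mathcal Z_i$ and a cost that is strongly convex on $\mathbb R^2$ with modulus $c_i$. A *discrete* device has a finite set $\mathcal Z_i$ and an arbitrary cost.

Let $\check C_i$ be the convex envelope of $C_i$ on $\operatorname{conv}\mathcal Z_i$, extended by $+\infty$. It has a subgradient at every point of $\operatorname{conv}\mathcal Z_i$. Moreover, $s\in\partial\check C_i(x_i)$ if and only if $x_i\in\operatorname{conv}b_i(s)$. The envelope is affine on $\operatorname{conv}b_i(s)$ and equals $C_i$ on $b_i(s)$.

The *step size* of a device is $w_i:=\max_s\operatorname{diam}b_i(s)$. It is the rating of an on/off load, and it is zero for a continuous device. Let $w:=\max_iw_i$.

*2) Social-welfare problem.* Given a network objective $D$ with weight $\gamma\ge0$, the operator faces

$$(\mathcal P_2)\qquad\min_{z,s}\ F(z):=\sum_iC_i(z_i)+\gamma D(z)$$

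$$\text{s.t.}\quad v^{\min}\le v(z)\le v^{\max},\qquad z_i\in b_i(s_i)\ \ \forall i .$$

The constraints use the true AC voltages.

## III. Incentive-Based Distributed Algorithm

### A. Convex Reformulation

Convexify the devices and tighten the limits by a margin $\eta\ge0$:

$$(\mathcal P_3^\eta)\qquad J(\eta):=\min_{x\in\mathcal X}\ \check F(x):=\sum_i\check C_i(x_i)+\gamma D(x)$$

$$\text{s.t.}\quad v^{\min}+\eta\le v(x)\le v^{\max}-\eta .$$

The network equations are not relaxed, and $J(\eta)$ is the global minimum. Clearly $J(0)$ is a lower bound for $(\mathcal P_2)$. Let

$$\Delta:=3w\max_{i\ \mathrm{discrete}}\Omega_{ii}.$$

**Theorem 1.** *Under Assumption 1, let $x\in\mathcal X$ and $s_i\in\partial\check C_i(x_i)$. There are best responses $z_i\in b_i(s_i)$ such that*

$$\sum_iC_i(z_i)\le\sum_i\check C_i(x_i),\qquad\|v(z)-v(x)\|_\infty\le\Delta .$$

*In particular, for $\gamma=0$ the value of $(\mathcal P_2)$ lies between $J(0)$ and $J(\Delta)$.*

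*Proof.* Write $x_i$ as the mean of a probability vector $\lambda_i$ on $b_i(s_i)$. Its expected cost is $\check C_i(x_i)$. Call a device *undecided* if $\lambda_i$ has more than one positive entry. Let $V$ be the voltage produced by $x$.

Visit the nodes, children before parents. At node $k$, consider all choices of probability vectors for the devices in $\mathcal T_k$ that do not enlarge the current supports and that preserve

$$\sum_{i\in\mathcal T_k}\operatorname{mean}(\lambda_i)/V_i .\tag{3}$$

These choices form a nonempty polytope. Move to a vertex that minimizes the expected cost. The polytope has one normalization equation per device and two further real equations. Hence at most two devices in $\mathcal T_k$ are undecided at the vertex. After the last node, assign each undecided device the cheapest point of its support. The expected cost never increases, which gives the first inequality.

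Every step before the visit to $k$ concerns a subtree contained in $\mathcal T_k$ or disjoint from it. So (3) still has its original value after that visit. From then on only the two undecided devices of $\mathcal T_k$ can change, and therefore

$$\Big|\sum_{i\in\mathcal T_k}(z_i-x_i)/V_i\Big|\le\tfrac87\cdot2w .$$

This sum vanishes if $\mathcal T_k$ contains no discrete device. Summing along paths gives

$$\big\|Z\,\overline{((z-x)/V)}\big\|_\infty\le\tfrac{16}{21}\Delta .$$

Let $S'$ and $V'$ be the injection and voltage produced by $z$. By (1),

$$V'-V=Z\,\overline{((z-x)/V)}+Z\,\overline{(S'(V-V')/(VV'))}.$$

By (2), $\|V'-V\|_\infty\le\frac76\cdot\frac{16}{21}\Delta\le\Delta$. The last claim follows by applying this to a minimizer of $(\mathcal P_3^\Delta)$. ∎

The rounding uses one sweep, in which each node passes at most two undecided devices to its parent. It does require customers to disclose their alternatives. The next subsection removes that requirement.

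### B. Distributed Algorithm

**Assumption 2.** The discrete devices form $m$ families, each with a common power factor. That is, $z_i=u_cy_i$ with $y_i$ real and $|u_c|=1$ for every device $i$ in family $c$.

For these devices we regard costs as functions of $y_i$ and signals as scalars. A level is *efficient* if $C_i=\check C_i$ there. Neighboring efficient levels differ by at most $w_i$.

Customers start at efficient levels and move one at a time, in any order. They pay a fee $\gamma\theta$ per unit of switched power, where $\gamma>0$. A customer moves to a neighboring efficient level $y_i'$ only if

$$C_i(y_i')-C_i(y_i)-s_i(y_i'-y_i)+\gamma\theta|y_i'-y_i|<0,\tag{4}$$

and moves continue while some customer can gain in this way.

If no move satisfies (4), the left slope of $\check C_i$ at $y_i$ is at most $s_i+\gamma\theta$ and the right slope is at least $s_i-\gamma\theta$. Hence

$$s_i+\nu_i\in\partial\check C_i(y_i)\quad\text{for some }|\nu_i|\le\gamma\theta .\tag{5}$$

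Thus $y_i\in b_i(s_i+\nu_i)$, and no change of level at all is profitable once the fee is counted.

The key result concerns one family and holds on any topology.

**Theorem 2.** *Let $G$ be the inverse of the grounded Laplacian of a connected network with positive conductances. Let the signals be $s_i=\pi_i-\gamma(Gy)_i$, with $\pi$ fixed.*

*(i) Suppose that $\pi_i-\gamma(Gy)_i\in\partial\check C_i(y_i)$ and $\pi'_i-\gamma(Gy')_i\in\partial\check C_i(y'_i)$ for all $i$. Then*

$$\|G(y-y')\|_\infty\le\|\pi-\pi'\|_\infty/\gamma .$$

*(ii) If $\theta\ge\frac12\max_iw_iG_{ii}$, every sequence of moves (4) is finite. Every state $y$ that admits no move satisfies*

$$\|G(y-x)\|_\infty\le\theta,$$

*where $x$ is any minimizer of $\sum_i(\check C_i(x_i)-\pi_ix_i)+\frac\gamma2x^\top Gx$.*

*Proof.* (i) Let $\varphi:=G(y-y')$, with $\varphi_0=0$, and suppose that $\max_k\varphi_k>0$. Consider the set of nodes where the maximum is attained. At least one line leaves this set, and every such line carries a positive current outward. The total of $y-y'$ over the set is therefore positive, so some device $i$ in it has $y_i>y_i'$. Monotonicity of $\partial\check C_i$ gives

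$$\pi_i-\gamma(Gy)_i\ge\pi_i'-\gamma(Gy')_i,$$

that is, $\gamma\max_k\varphi_k\le\pi_i-\pi_i'$. Exchanging $y$ and $y'$ bounds $-\varphi$.

(ii) A move of length $a\le w_i$ changes $\sum_i(C_i(y_i)-\pi_iy_i)+\frac\gamma2y^\top Gy$ by strictly less than

$$-\gamma\theta a+\tfrac\gamma2G_{ii}a^2\le0 .$$

There are finitely many states, so the moves stop. By (5), part (i) applies to the final state with $\pi+\nu$ and to $x$ with $\pi$. ∎

The fee shifts each price by at most $\gamma\theta$, and the network converts price shifts into voltage shifts with gain $1/\gamma$. The product does not involve the population size.

*Signal design.* Let $y^c$ collect the levels of family $c$, and set

$$D(z):=\tfrac12\sum_{c=1}^m(y^c)^\top Ry^c,\qquad\theta=\delta:=\max_iw_iR_{ii}.$$

To leading order, $(y^c)^\top Ry^c$ is the ohmic loss that family $c$ would cause alone. Given multipliers $\mu\in\mathbb R^N$, the operator sends

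$$s_i(z,\mu):=-\nabla_i\big(\gamma D+\mu^\top f\big)(z).\tag{6}$$

For a discrete device this equals $-\gamma(Ry^c)_i-\partial(\mu^\top f)/\partial y_i$.

Continuous devices are taken to be fast. Before each discrete move they settle at $z_i\in b_i(s_i(z,\mu))$. A state is *at rest* if they have settled and no move (4) exists.

Define

$$\kappa:=\|ZR^{-1}\|_{\infty\to\infty},\qquad\chi_0:=\max_k\sum_{i\ \mathrm{continuous}}\frac{\Omega_{ki}}{c_i},\qquad\chi:=\frac{m\kappa}\gamma+\chi_0,$$

and let $W:=\sum_i\operatorname{diam}\mathcal Z_i$. Summation by parts shows that $\kappa$ is the maximum over $k$ of $|\omega_k|/r_k$ plus the total variation of the reactance-to-resistance ratio along $\mathcal P_k$. It depends on the changes of conductor type and not on the number of lines.

Fix a price step $\tau>0$ and put

$$\varepsilon:=e+5m\kappa\delta+7\zeta\chi\tau .\tag{7}$$

For $m\ge1$, the natural choice $\tau=m\kappa\delta/(7\zeta\chi)$ gives $\varepsilon=e+6m\kappa\delta$.

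**Assumption 3.** There are $x^\circ\in\mathcal X$ and constants $\varrho,\Gamma,M>0$ such that

(a) $v^{\min}+2\varepsilon+\varrho\le f(x^\circ)\le v^{\max}-2\varepsilon-\varrho$ and $\check F(x^\circ)-\min_{\mathcal X}\check F\le\Gamma\le\varrho M$;

(b) $2B\chi M\le1$.

Part (a) is a Slater condition, and $M$ will bound $\|\mu\|_1$. Part (b) is void for the linear model, so $\gamma$ can then be arbitrarily small. For the AC model it reads $\zeta\chi M\le1/68$. This limits the voltage shift produced by the multipliers to roughly one percent. The constants have not been optimized.

Node $k$ is called

- *high* if $v_k>v_k^{\max}$, or if $\mu_k<0$ and $v_k>v_k^{\min}+4\varepsilon$;
- *low* if $v_k<v_k^{\min}$, or if $\mu_k>0$ and $v_k<v_k^{\max}-4\varepsilon$.

> **Algorithm 1: Incentive-based algorithm for discrete devices**
>
> Set $\mu=0$ and repeat:
>
> [S1] Customers respond to the signals (6) until they are at rest.
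>
> [S2] The operator measures $v$, and stops if no node is high or low.
>
> [S3] The operator makes one *correction*: it adds $\tau$ to $\mu_k$ at a high node, or subtracts $\tau$ at a low node.

Apart from the bounds entering (7), the operator uses only its network model, the injections, and the measured voltages. For the analysis, let

$$\mathcal L(x,\mu):=\check F(x)+\mu^\top f(x),\qquad h(\mu):=\min_{x\in\mathcal X}\mathcal L(x,\mu).$$

**Lemma 2.** *Under Assumptions 1–3, let $\|\mu\|_1\le M$.*

*(i) Step [S1] ends after finitely many discrete moves. It lowers $\mathcal L(\cdot,\mu)$ by at least $\gamma\delta/4$ per unit of switched power.*

*(ii) If $z$ is at rest under $\mu$, and $x$ minimizes $\mathcal L(\cdot,\mu')$ for some $\mu'$, then*

$$\|f(z)-f(x)\|_\infty\le5m\kappa\delta+7\zeta\chi\|\mu-\mu'\|_1 .$$

*(iii) If $z$ is at rest under $\mu$, then $\mathcal L(z,\mu)\le h(\mu)+2\gamma\delta W$.*

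*Proof.* We use two consequences of Assumption 3(b):

$$BM\chi_0\le\tfrac12,\qquad BMm\kappa\le\tfrac\gamma2 .$$

(i) Freeze the discrete devices. The best response of a continuous device is $1/c_i$-Lipschitz in its signal. By Lemma 1, repeated best responses contract the nodal sums in $\|\cdot\|_Z$ with factor $BM\chi_0\le1/2$. The settled point therefore exists and is unique. Any minimizer of $\mathcal L$ over the continuous powers is settled, so settling does not increase $\mathcal L$.

A discrete move of length $a$ has $\|\cdot\|_Z$-size at most $\kappa R_{ii}a$. By (4) and Lemma 1, it changes $\mathcal L$ by less than

$$-\gamma\delta a+\tfrac12(\gamma+BM\kappa)R_{ii}a^2\le-\tfrac14\gamma\delta a .$$

Since $\mathcal L$ is bounded below and the level sets are finite, the moves stop.

(ii) The minimizer satisfies $s_i(x,\mu')\in\partial\check C_i(x_i)$. The state $z$ satisfies (5), with $\nu_i=0$ for continuous devices. By Lemma 1,

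$$\rho:=\max_i\big|\nabla_i(\mu^\top f)(z)-\nabla_i(\mu'^\top f)(x)\big|\le BM\|z-x\|_Z+\tfrac43\zeta\|\mu-\mu'\|_1 .$$

Apply Theorem 2(i) with $G=R$ to each family. The part of $z-x$ belonging to that family has $\|\cdot\|_Z$-size at most $\kappa(\delta+\rho/\gamma)$. The continuous part has size at most $\chi_0\rho$. Hence $\|z-x\|_Z\le m\kappa\delta+\chi\rho$, and $BM\chi\le1/2$ gives

$$\|z-x\|_Z\le2m\kappa\delta+\tfrac83\zeta\chi\|\mu-\mu'\|_1 .\tag{8}$$

Multiplying by $7/3$ proves the claim.

(iii) Take $\mu'=\mu$. By (5) and (6), $\nu-\nabla(\mu^\top f)(z)$ is a subgradient of $\check F$ at $z$. Combining the subgradient inequality with the Taylor remainder from Lemma 1,

$$\mathcal L(z,\mu)-\mathcal L(x,\mu)\le\big(\gamma\delta+\tfrac12BM\|z-x\|_Z\big)\sum_i|z_i-x_i| .$$

By (8), this is at most $\frac32\gamma\delta W$. ∎

The lemma does not assume that the AC problem is convex.

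**Theorem 3.** *Under Assumptions 1–3, Algorithm 1 stops after $n\le\Gamma/(\tau\varepsilon)$ corrections, for any order of moves and corrections. The final state is feasible for $(\mathcal P_2)$ and satisfies*

$$v^{\min}\le v(z)\le v^{\max},\qquad J(0)\le F(z)\le J(6\varepsilon)+2\gamma\delta W .\tag{9}$$

*If $m\ge1$, the total power switched after the first rest is at most $8W+4n\tau\varepsilon/(\gamma\delta)$.*

*Proof.* Consider the dual function for the limits tightened by $2\varepsilon$:

$$g(\mu):=h(\mu)-\sum_k\max\big\{\mu_k(v_k^{\max}-2\varepsilon),\ \mu_k(v_k^{\min}+2\varepsilon)\big\}.$$

Evaluating $\mathcal L$ at $x^\circ$ gives

$$g(\mu)-g(0)\le\Gamma-\varrho\|\mu\|_1 .\tag{10}$$

*Each correction raises $g$.* Let $\|\mu\|_1\le M$, let $z$ be at rest, and let $\mu'$ be the corrected multiplier. Let $x$ minimize $\mathcal L(\cdot,\mu')$. Then

$$h(\mu')-h(\mu)\ge(\mu'-\mu)^\top f(x),\tag{11}$$

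and $\|v(z)-f(x)\|_\infty\le\varepsilon$ by Lemma 2(ii) and (7). There are two cases at a high node $k$.

- If $v_k>v_k^{\max}$, then $f_k(x)>v_k^{\max}-\varepsilon$. The sum in $g$ increases by at most $\tau(v_k^{\max}-2\varepsilon)$.
- If $\mu_k<0$ and $v_k>v_k^{\min}+4\varepsilon$, then $f_k(x)>v_k^{\min}+3\varepsilon$. Since $\mu_k$ is a multiple of $\tau$, the sum increases by exactly $\tau(v_k^{\min}+2\varepsilon)$.

Low nodes are symmetric. In every case,

$$g(\mu')\ge g(\mu)+\tau\varepsilon .\tag{12}$$

By induction $g(\mu)\ge g(0)$ throughout, so (10) keeps $\|\mu\|_1\le M$. Now (10) and (12) give $n\tau\varepsilon\le\Gamma$.

*The final state.* No node is high or low, so the voltage limits hold. By (5), every device is at a best response to some signal. Thus $z$ is feasible for $(\mathcal P_2)$ and $F(z)=\check F(z)\ge J(0)$.

Let $x$ be feasible for $(\mathcal P_3^{6\varepsilon})$. If $\mu_k>0$, then since $e\le\varepsilon$,

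$$f_k(x)\le v_k^{\max}-6\varepsilon+e\le v_k^{\max}-4\varepsilon-e\le f_k(z).$$

Similarly $f_k(x)\ge f_k(z)$ if $\mu_k<0$. By Lemma 2(iii),

$$F(z)\le\check F(x)+\mu^\top\big(f(x)-f(z)\big)+2\gamma\delta W\le\check F(x)+2\gamma\delta W .$$

*Switching.* The gap $\mathcal L(z,\mu)-h(\mu)$ is nonnegative, and it is at most $2\gamma\delta W$ at the first rest. By (11) and Lemma 2(ii), each correction increases it by at most $\tau\varepsilon$. Lemma 2(i) gives the bound. ∎

With the AC model and the natural price step, the margin in (9) is $36m\kappa\delta$. The amortized switching per correction is at most $4m\kappa w$. If a fixed flexible capacity is divided among more and more devices, both error terms in (9) decrease in proportion to the device size.

**Remark 1 (linear model and meshed networks).** Suppose $f$ is linear and $\operatorname{Re}(\omega_l\bar u_c)>0$ for all $l$ and $c$. Then $G^c:=\operatorname{Re}(Z\bar u_c)$ is an inverse Laplacian. Use $G^c$ in place of $R$ in $D$ and $\delta$, and use $\|\operatorname{Re}(Z\bar d)\|_\infty$ in place of $\|d\|_Z$. The same proofs hold with $\kappa=1$. They also hold on meshed networks with a uniform reactance-to-resistance ratio, taking $\Omega_{kk'}=|Z_{kk'}|$. The term $(G^cy^c)_i$ is then the family's contribution to the customer's own voltage.

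**Remark 2 (arbitrary device sets).** Assumption 2 can be dropped if customers take part in the sweep of Theorem 1. Treat each discrete device as a continuous one with cost $\check C_i+\frac{c_i}2|\cdot|^2$, so that $m=0$, and implement the rounding of each rest point. The proof of Theorem 3 uses the measured voltages only through their distance from $f$. It therefore applies with $e+\Delta$ in place of $e$. The implemented point meets the limits and costs at most $J(6\varepsilon)$, computed with the regularized costs.

## IV. Online Algorithm

### A. Online Algorithm

Let the costs, feasible sets, and non-controllable injections now depend on the timeslot $t=1,2,\dots$. Suppose that Assumptions 1–3 hold in every slot, with common bounds $\delta,\chi,e,W,\Gamma,M$. The point $x^\circ$ may vary with $t$. The operator has time for $K\ge1$ corrections per slot, where $K=\infty$ is allowed.

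> **Algorithm 2: Real-time algorithm for discrete devices**
>
> Start with $\mu=0$. In each timeslot:
>
> [S0] Retain $\mu$. Customers whose level is no longer available or efficient choose an efficient one.
>
> [S1] Customers respond to the signals (6) until they are at rest.
>
> [S2] The operator measures $v$. The slot ends if no node is high or low, or if $K$ corrections have been made.
>
> [S3] The operator makes one correction, resets $\mu$ to $0$ if $\|\mu\|_1>M$, and returns to [S1].

### B. Performance Analysis

Let $\sigma^t$ measure the drift between slots $t-1$ and $t$, in the following sense. Every point of either $\mathcal X^t$ or $\mathcal X^{t-1}$ has a counterpart in the other set, such that the resulting pair $x\in\mathcal X^t$, $x'\in\mathcal X^{t-1}$ satisfies

$$|\check F^t(x)-\check F^{t-1}(x')|+M\|f^t(x)-f^{t-1}(x')\|_\infty\le\sigma^t .$$

This is a condition on the data. The optimizers themselves may jump, and the data may depend on the past behavior of the algorithm.

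**Theorem 4.** *During the first $T$ slots, Algorithm 2 makes at most*

$$n_T:=\frac{\Gamma+2\sum_{t=2}^T\sigma^t}{\tau\varepsilon}$$

*corrections. All but at most $n_T/K$ of these slots end in a state that satisfies (9) for the current data. For $K=\infty$, every slot does.*

*Proof.* Let $\Psi^t(\mu):=g^t(\mu)-g^t(0)$. It is zero initially, and by (10) it never exceeds $\Gamma$.

Step [S1] is always entered with $\|\mu\|_1\le M$, so each correction raises $\Psi^t$ by at least $\tau\varepsilon$, by (12). If the corrected multiplier has norm above $M$, then (10) shows that $\Psi^t$ is negative there. The reset thus raises $\Psi^t$ further.

For $\|\mu\|_1\le M$, the definition of $\sigma^t$ gives $|h^t(\mu)-h^{t-1}(\mu)|\le\sigma^t$. A change of slot therefore lowers $\Psi$ by at most $2\sigma^t$. Summing these changes bounds the number of corrections by $n_T$.

A slot that ends with no high or low node satisfies (9), as in the proof of Theorem 3. Every other slot contains $K$ corrections. ∎

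If the average drift is $\sigma$, the long-run fraction of exceptional slots is at most $2\sigma/(K\tau\varepsilon)$. If the data stop changing, prices and discrete devices eventually stop changing too. These guarantees concern the states at the ends of slots. No claim is made about voltages during the corrections.

## V. Examples

### A. A Single Line

Connect one on/off load of size $w$ through a resistance $r$, with $\delta=rw\le1/10$. Under (1), its two states give voltages at least $\delta$ apart. Place both voltage limits just inside this interval. Then $(\mathcal P_2)$ is infeasible, while $(\mathcal P_3^\eta)$ is feasible for $\eta$ arbitrarily close to $\delta/2$. A margin of the order of one device is therefore necessary. The same example with $x=w/2$ shows that the bound $\theta=\delta/2$ in Theorem 2 cannot be reduced.

Now take $n$ identical loads in the linear model, each with a relaxed setpoint of half its rating. The resulting voltage errors are as follows.

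| Method | Voltage error |
|---|---|
| Error diffusion from a common initial state | $n\delta/2$ |
| Independent randomization | $\sqrt n\,\delta/2$ (standard deviation) |
| Any equilibrium of Theorem 2 with $\theta=\delta/2$ | at most $\delta/2$ |

### B. Meshed Networks with Mixed Conductors

The results above require a radial network or a uniform reactance-to-resistance ratio. Without either, no bound in terms of the largest single-device effect is possible, even in the linear model.

Let $d$ be even and $n=\binom d{d/2}$. Join each of $2n$ nodes to the substation by a unit resistance. Give each node an on/off device of size $w$ at unity power factor, with relaxed setpoint $w/2$.

For every set of $n$ of these nodes, attach a complete binary tree of depth $d$. A tree node at height $a$ is joined to its two children by impedances $\lambda^a$ and $\mathrm j\lambda^a$. Exactly $n$ leaves are reached through equally many branches of each kind. Identify these with the chosen nodes, and identify the other leaves with the substation.

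Multiply the nodal equations at height $a$ by $\lambda^a$ and let $\lambda\to\infty$. The limiting system is triangular and nonsingular, so the voltage responses converge. In the limit, the voltage deviation at a device node equals its injection. The deviation at a tree node is $\frac{1+\mathrm j}2$ times that of one child plus $\frac{1-\mathrm j}2$ times that of the other.

Thus no single device moves any voltage by more than $w+o(1)$. Each device of a chosen set has weight $2^{-d/2}$ at the root of its tree. Every on/off assignment has $n$ rounding errors of the same sign. At the root of the corresponding tree, the limiting error is

$$n\,2^{-d/2}\,\frac w2\ \ge\ \frac{2^{d/2}}{2(d+1)}\,w,$$

which is unbounded in $d$.

## VI. Conclusion

On radial AC networks, discreteness costs a voltage margin of the order of one device, and this order is optimal. For families of devices with common power factors, such a margin is attained by selfish responses to incentive signals, both for a fixed problem and online. The analysis covers single-phase networks, price-taking customers, and costs without coupling across time. Extensions to storage dynamics and to AC pricing beyond Assumption 3(b) remain open.

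## Appendix: Proof of Lemma 1

The claims for the linear model are immediate, so let $f=v$.

For $g\in\mathbb C^N$, let $\|g\|_{\rm op}$ be the operator norm of $d\mapsto gd$ with respect to $\|\cdot\|_Z$. This norm is submultiplicative and $\|\mathbf 1\|_{\rm op}=1$. We first show that

$$\|Zc\|_{\rm op}\le4\,\big\|\Omega|c|\big\|_\infty\qquad\text{for all }c\in\mathbb C^N.\tag{13}$$

Let $A$ be $Z$ or $\bar Z$, with line weights $a_l$, and note that $\|d\|_Z=\max_A\|Ad\|_\infty$. Write $d(\mathcal T)$ for the sum of $d$ over $\mathcal T$. Then $(Ad)_k=\sum_{l\in\mathcal P_k}a_l\,d(\mathcal T_l)$, and $(Ad)_0=0$. For nodes $k$ and $k'$,

$$\begin{aligned}\sum_nA_{kn}Z_{k'n}d_n&=\sum_{l\in\mathcal P_k}\sum_{l'\in\mathcal P_{k'}}a_l\,\omega_{l'}\,d(\mathcal T_l\cap\mathcal T_{l'})\\&=\sum_{l\in\mathcal P_k\cap\mathcal P_{k'}}\Big[\omega_l\big((Ad)_k-(Ad)_{l^-}\big)+a_l\big((Zd)_{k'}-(Zd)_l\big)\Big].\end{aligned}$$

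The second equality holds because two subtrees are either nested or disjoint. Its first term collects the pairs with $\mathcal T_l\subseteq\mathcal T_{l'}$, and its second term collects those with $\mathcal T_{l'}\subsetneq\mathcal T_l$. The modulus is at most $4\Omega_{kk'}\|d\|_Z$. Multiplying by $c_{k'}$ and summing over $k'$ proves (13).

By (1), (2), and (13), $\|V-\mathbf 1\|_{\rm op}\le16/35<1/2$. The Neumann series gives $\|1/V\|_{\rm op}\le2$.

Let $V_d$ denote the derivative of $V$ in the direction $d$. Differentiating (1),

$$V_d=Z\,\overline{\big(d/V-SV_d/V^2\big)}.\tag{14}$$

By (2),

$$\|V_d\|_\infty\le\tfrac76\|d/V\|_Z\le\tfrac73\|d\|_Z .$$

Next let $c$ have a single nonzero entry, of modulus one. Then (14) and (2) give

$$\|V_c\|_\infty\le\tfrac76\cdot\tfrac87\zeta=\tfrac43\zeta .$$

Applying (13) to (14) also gives

$$\|V_c\|_{\rm op}\le4\big(\tfrac87+\tfrac17\cdot\tfrac43\big)\zeta=\tfrac{16}3\zeta .$$

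Differentiating once more,

$$V_{cd}=Z\,\overline{\Big(-\frac{dV_c}{V^2}-\frac{cV_d}{V^2}+\frac{2SV_cV_d}{V^3}-\frac{SV_{cd}}{V^2}\Big)} .$$

Bound the first term with $\|\cdot\|_{\rm op}$, the second directly, and the last two with (2). This yields

$$\|V_{cd}\|_\infty\le\tfrac76\Big(\tfrac{64}3+\tfrac{64}{21}+\tfrac{64}{63}\Big)\zeta\|d\|_Z\le30\,\zeta\|d\|_Z .$$

The modulus function is $1$-Lipschitz, and its Hessian at $V_k$ has norm $1/|V_k|\le8/7$. Hence

$$\|v_d\|_\infty\le\tfrac73\|d\|_Z,\qquad\|v_c\|_\infty\le\tfrac43\zeta,\qquad\|v_{cd}\|_\infty\le\big(30+\tfrac{32}9\big)\zeta\|d\|_Z\le34\,\zeta\|d\|_Z .$$

Integrating along the segment from $x'$ to $x$ completes the proof. ∎

## References

[1] X. Zhou, E. Dall'Anese, L. Chen, and A. Simonetto, "An incentive-based online optimization framework for distribution grids," arXiv:1705.01482, 2017.

[2] X. Zhou, Z. Liu, E. Dall'Anese, and L. Chen, "Stochastic dual algorithm for voltage regulation in distribution networks with discrete loads," arXiv:1708.03613, 2017.

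[3] X. Zhou, E. Dall'Anese, and L. Chen, "Online stochastic optimization of networked distributed energy resources," arXiv:1711.09953, 2017.

[4] A. Bernstein, N. J. Bouman, and J.-Y. Le Boudec, "Design of resource agents with guaranteed tracking properties for real-time control of electrical grids," arXiv:1511.08628, 2015.

[5] A. Bernstein and E. Dall'Anese, "Real-time feedback-based optimization of distribution grids: A unified approach," arXiv:1711.01627, 2017.

[6] A. Kasis, N. Monshizadeh, and I. Lestas, "Primary frequency regulation in power grids with on-off loads: Chattering, limit cycles and convergence to optimality," arXiv:1908.08077, 2019.

[7] M. Udell and S. Boyd, "Bounding duality gap for separable problems with linear constraints," *Comput. Optim. Appl.*, 2016.

[8] R. Vujanic, P. Mohajerin Esfahani, P. J. Goulart, S. Mariéthoz, and M. Morari, "A decomposition method for large scale MILPs, with performance guarantees and a power system application," *Automatica*, 2016.

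[9] M. Khonji, S. C.-K. Chau, and K. Elbassioni, "Combinatorial optimization of AC optimal power flow with discrete demands in radial networks," arXiv:1709.08431, 2017.

[10] Y. Tang, E. Dall'Anese, A. Bernstein, and S. Low, "Running primal-dual gradient method for time-varying nonconvex problems," *SIAM J. Control Optim.*, 2022.

[11] I. Bárány and V. S. Grinberg, "On some combinatorial questions in finite-dimensional spaces," *Linear Algebra Appl.*, 1981.

[12] A. Gupta, V. Gurunathan, R. Krishnaswamy, A. Kumar, and S. Singla, "Online discrepancy with recourse for vectors and graphs," arXiv:2111.06308, 2021.

[13] M. Farivar, L. Chen, and S. Low, "Equilibrium and dynamics of local voltage control in distribution systems," in *Proc. IEEE Conf. Decision and Control*, 2013.

[14] S. Rota Nodari and S. Serfaty, "Renormalized energy equidistribution and local charge balance in 2D Coulomb systems," *Int. Math. Res. Not.*, 2015.

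[15] C. Wang, A. Bernstein, J.-Y. Le Boudec, and M. Paolone, "Explicit conditions on existence and uniqueness of load-flow solutions in distribution networks," *IEEE Trans. Smart Grid*, 2018.
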